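\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dx}{|\partial_x|}
\newcommand{\etal}{\eta_{\rm l}}
\newcommand{\etar}{\eta_{\rm r}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

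\title{The Weertman equation as the long-time limit\\ of the dynamic Peierls equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic Peierls equation governs the motion of a dislocation coupled to the elastic waves that it radiates. Its traveling waves solve the Weertman equation.
For a screw dislocation with the classical sinusoidal force, we prove that these waves are nonlinearly asymptotically stable, for every positive drag coefficient and every subsonic velocity.
We also show that, in contrast with the overdamped dynamics, stability does not hold for all bistable potentials: inertia can give rise to a growing oscillatory mode.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
In the Peierls model, a straight dislocation gliding at constant velocity is described by the Weertman equation \cite{Weertman,Rosakis}
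\begin{equation}\label{W}
 -\dx\eta+c\eta'=F'(\eta)\quad\text{in }\R,\qquad \eta(-\infty)=\etal<\eta(+\infty)=\etar .
\end{equation}
Here $\eta$ is the slip across the glide plane, $\dx$ has Fourier symbol $|k|$, and $F$ includes the binding energy of the lattice and the work of the applied stress. We assume throughout that
\begin{equation}\tag{H}\label{H}
\left\{\begin{aligned}
 &F\in C^3(\R),\qquad F''\text{ and }F'''\text{ are bounded},\\
 &F'(\etal)=F'(\etar)=0,\qquad F''(\etal)>0,\qquad F''(\etar)>0,\\
 &\eta\in C^2(\R)\text{ solves \eqref{W}},\qquad 0<\eta'(x)\le B(1+x^2)^{-1}.
\end{aligned}\right.
\end{equation}
Such solutions exist for a large class of bistable potentials \cite{Gui}. The reference case in physics is the sinusoidal (Frenkel) force, with an applied stress $\sigma=\sin\theta$, $|\theta|<\pi/2$, below the theoretical strength. The solution is then explicit \cite{Rosakis}:
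\begin{equation}\label{Frenkel}
 F'(u)=\sin u+\sigma,\qquad \eta(x)=\pi-\theta+2\arctan(x\cos\theta),\qquad c=\tan\theta .
\end{equation}

Josien \cite{Josien} proved that the wave $\eta(x-ct)$ attracts, up to a translation, the front-like solutions of
\begin{equation}\label{Parab}
 \partial_tu+\dx u=-F'(u).
\end{equation}
This justifies an algorithm for solving \eqref{W}. However, as stressed in \cite{JPLL}, Equation \eqref{Parab} is a numerical device and does not describe the motion of fast dislocations. That motion obeys the dynamic Peierls equation \cite{Eshelby53,P10}. For a screw dislocation, in units where shear waves have speed $1$, it reads
\begin{equation}\label{DPE}
 \EE u+\alpha\,\partial_tu+F'(u)=g(t,x),
\end{equation}
where $\alpha>0$ is the drag coefficient, $g$ is an incident stress, and
\[
 \EE u(t)=\partial_tu(t)+\int_0^\infty\frac{\dx J_1(\tau\dx)}{\tau}\,u(t-\tau)\,\dd\tau ,
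\]
with $J_1$ the Bessel function (see \cite{GR} for this form of the kernel). The operator $\EE$ has Laplace--Fourier symbol $\sqrt{s^2+k^2}$. It is the Dirichlet-to-Neumann operator for outgoing waves in a half-plane. Thus \eqref{DPE} is the trace on $\{y=0\}$ of the problem
\begin{equation}\label{HalfPlane}
 \partial_t^2U=\Delta U\quad\text{for }y>0,\qquad \partial_yU=\alpha\,\partial_tU+F'(U)\quad\text{for }y=0 .
\end{equation}

Let $|v|<1$ and $\gamma=(1-v^2)^{-1/2}$. The function $\eta(\gamma(x-vt))$ solves \eqref{DPE} with $g=0$ when $\eta$ solves \eqref{W} with $c=\alpha\gamma v$. Each solution to \eqref{W} therefore gives one subsonic traveling wave, of velocity
\begin{equation}\label{Vitesse}
 v=c/\sqrt{\alpha^2+c^2}.
\end{equation}
In the case \eqref{Frenkel}, $v$ sweeps the whole interval $(-1,1)$ as $\sigma$ does. We address three questions:
\begin{enumerate}
 \item[(i)] Is this wave free of growing modes?
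 \item[(ii)] Is it the long-time limit of the nearby solutions to \eqref{DPE}?
 \item[(iii)] Is the answer the same for all bistable potentials, as it is for \eqref{Parab}?
\end{enumerate}

\paragraph{Traveling waves of equations with inertia}
Uniformly moving Peierls dislocations go back to Eshelby \cite{Eshelby49} and Weertman \cite{Weertman}. In the physics literature, a branch of steady states is called stable when the velocity increases with the stress; see \cite{Rosakis,P14}. Pellegrini \cite{P14} studied the relaxation towards these states within an approximation that retains only the position and the width of the core. Pellegrini and Josien \cite{PJ} compared that approximation with numerical solutions of the full equation. We know of no earlier proof of the stability of a moving dislocation for \eqref{DPE}, even at the linear level.

The proof in \cite{Josien} follows the squeezing method of \cite{FM,Chen}. It needs a comparison principle, which is not available for \eqref{DPE}. For the damped wave equation on the line, Gallay and Joly \cite{GJ} replaced comparison by exponentially weighted energies. Such weights are incompatible with the algebraic tails of $\eta$, and in \eqref{HalfPlane} the bulk is not damped at all. The energy in the co-moving frame is not monotone either: the drag feeds the Fourier components whose phase velocity lies between $0$ and $v$. Last, realistic drag coefficients are small ($\alpha=0.01$ in \cite{PJ}), so that \eqref{DPE} is not a perturbation of \eqref{Parab}.

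\paragraph{Main results}
We use the co-moving coordinate $\xi=\gamma(x-vt)$, and we set $V=F''(\eta)$ and $D=-\ii\partial_\xi$. The linearized equation has a solution $\ee^{\lambda t}\phi(\xi)$, with $\Re\lambda\geq0$, when
\begin{equation}\label{Mode}
 \big(m(\lambda,D)+V\big)\phi=0,
\end{equation}
where, with principal square roots,
\begin{equation}\label{Symbol}
 m(\lambda,k)=\sqrt{\gamma(1+v)\lambda+\ii k}\;\sqrt{\gamma(1-v)\lambda-\ii k}+\alpha\lambda-\ii ck .
\end{equation}
Translations give the solution $\lambda=0$, $\phi=\eta'$. Mode stability is the following property:
\begin{equation}\tag{S}\label{S}
 \text{if $\Re\lambda\ge0$ and $\lambda\neq0$, then \eqref{Mode} has no nonzero solution in $H^1(\R)$.}
\end{equation}
Our first result answers Question (i) over the whole range of parameters.

\begin{proposition}\label{PropModes}
For every $\alpha>0$ and every $\sigma\in(-1,1)$, the dislocation \eqref{Frenkel} satisfies \eqref{S}. Property \eqref{S} also holds for every $\alpha>0$ under \eqref{H} if $c=0$.
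\end{proposition}

Our second result answers Question (iii) in the negative.

\begin{proposition}\label{PropInstable}
For every $\alpha>0$, there exist $F\in C^\infty(\R)$ and $(\eta,c)$ satisfying \eqref{H} such that:
\begin{enumerate}
\item[(i)] $F'$ is $(\etar-\etal)$-periodic and has exactly two zeros per period;
\item[(ii)] \eqref{Mode} has a nonzero solution in $H^1(\R)$ for some $\lambda\notin\R$ with $\Re\lambda>0$;
\item[(iii)] the nonlinear estimate \eqref{Main} below fails, whatever $\varepsilon$ and $C$.
\end{enumerate}
\end{proposition}

By \cite{Josien}, the same profile is a global attractor for \eqref{Parab}. The instability is therefore caused by inertia. It also shows that Proposition \ref{PropModes} cannot follow from the monotonicity of $\eta$ alone.

Our main result answers Question (ii). As in \cite{PJ}, the past of the solution is prescribed. We write $I_j=(j,j+1)$.

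\begin{theorem}\label{ThCv}
Let $\alpha>0$ and $q\in(1,3/2)$. Let $(F,\eta,c)$ be given by \eqref{Frenkel} with any $\sigma\in(-1,1)$, or more generally satisfy \eqref{H} and \eqref{S}. There exist $\varepsilon>0$ and $C>0$ with the following property. Assume that $g$ vanishes for $t<0$ and that
\[
 G_j:=\|g\|_{L^2(I_j\times\R)}\le\varepsilon\qquad\text{for all integers } j\geq0 .
\]
Then:
\begin{enumerate}
\item[(i)] Equation \eqref{DPE} has a unique solution $u$, in the sense of Section \ref{SecLin}, that equals $\eta(\xi)$ for $t\le0$.
\item[(ii)] One can write $u=\eta(\xi-X(t))+w(t,\xi)$, where $X\in C^1(\R)$ vanishes for $t\le0$ and, for all $j\geq0$,
\begin{equation}\label{Main}
 \|w\|_{H^1(I_j\times\R)}+\sup_{t\in I_j}\Big(\|w(t)\|_{H^{1/2}}+|\dot X(t)|\Big)\le C\sum_{i=0}^j\frac{G_i}{(1+j-i)^{q}} .
\end{equation}
\item[(iii)] If $G_j\to0$, then $\|w(t)\|_{H^{1/2}}\to0$ and $\dot X(t)\to0$ as $t\to\infty$. If $\sum G_j<\infty$, then $X$ has a limit $X_\infty$. If $g$ vanishes for large times, then $\|w(t)\|_{H^{1/2}}=O(t^{-q})$ and $X(t)-X_\infty=O(t^{1-q})$.
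\end{enumerate}
\end{theorem}

No localization in space is required of $g$ beyond square integrability. In particular, the theorem covers small disturbances $(U_0,U_1)\in H^1_0\times L^2$ of the elastic field in \eqref{HalfPlane}. Such a disturbance acts through $g=\partial_yU^{\rm D}|_{y=0}$, where $U^{\rm D}$ solves the Dirichlet problem for the wave equation with these data. The multiplier $\partial_yU^{\rm D}$ gives $\sum G_j^2\le2(\|\nabla U_0\|_{L^2}^2+\|U_1\|_{L^2}^2)$.

The theorem also applies to the step loading considered in \cite{P14}. The applied stress jumps from $\sigma_0$ to $\sigma_1$ at $t=0$ and, following the convention of \cite{P14,PJ}, the uniform elastic part of the slip adjusts instantly. Let $u_i=\eta_i(\gamma_i(x-v_it))$ denote the wave \eqref{Frenkel} with stress $\sigma_i=\sin\theta_i$.

\begin{corollary}\label{CorStep}
Let $\alpha>0$, $\sigma_*\in(0,1)$ and $q\in(1,3/2)$. There exists $\delta>0$ with the following property. Let $|\sigma_0|,|\sigma_1|\le\sigma_*$ and $|\sigma_1-\sigma_0|\le\delta$. Let $u$ equal $u_0+\theta_0-\theta_1$ for $t\le0$, and solve \eqref{DPE} with $F'=\sin+\,\sigma_1$ and $g=0$ for $t>0$. Then there is a $C^1$ function $\zeta$ such that
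\[
 \big\|u(t,\cdot)-\eta_1\big(\gamma_1(\cdot-\zeta(t))\big)\big\|_{H^{1/2}}+|\dot\zeta(t)-v_1|=O(t^{1-q})\qquad\text{as }t\to\infty .
\]
\end{corollary}

These stability results are local and concern screw dislocations with positive drag. Edge dislocations, large perturbations and the case $\alpha=0$ are not treated here.

\paragraph{Outline}
Section \ref{SecNot} collects the properties of the symbol $m$. In Section \ref{SecModes}, we prove Proposition \ref{PropModes}. For the profile \eqref{Frenkel}, Equation \eqref{Mode} becomes an ordinary differential equation in the Fourier variable, as happens for the Benjamin--Ono soliton \cite{BBSSB}. We then trap the associated Riccati equation in a disk. Invariant disks for complex Riccati equations were used by Finster and Smoller \cite{FS}, and integration along well-chosen complex paths is classical \cite{Olver}. The new point is a path along which one explicit disk is invariant, whatever the frequency, the drag and the velocity. Section \ref{SecLin} deals with well-posedness and linear estimates. In Section \ref{SecCv}, we prove Theorem \ref{ThCv} and Corollary \ref{CorStep}. Section \ref{SecInst} is devoted to Proposition \ref{PropInstable}.

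\section{Notations and definitions}\label{SecNot}

\paragraph{Notations}
From now on we work in the co-moving frame and write $x$ instead of $\xi$. We set $\hat f(k)=\int\ee^{-\ii kx}f(x)\,\dd x$ and $\HH=\{\Re\lambda\geq0\}$. The norm and the scalar product of $L^2(\R)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. An exponent $q\in(1,3/2)$ is fixed.

\paragraph{The symbol and the memory kernels}
In this frame, $\EE+\alpha\partial_t$ becomes
\begin{equation}\label{DefM}
 \MM f(t)=(1+\alpha)(\partial_t-\gamma v\partial_x)f(t)+\int_0^\infty\kappa(\tau,D)f(t-\tau)\,\dd\tau,
\end{equation}
with $\kappa(\tau,k)=\ee^{\ii\gamma vk\tau}\gamma|k|J_1(\gamma|k|\tau)/\tau$. Its symbol is $\sqrt{s^2+\gamma^2k^2}+\alpha s$ with $s=\lambda-\ii\gamma vk$, which is \eqref{Symbol}. Note that $m(0,k)=|k|-\ii ck$. We introduce
\[
 n(\lambda,k)=\frac{m(\lambda,k)-m(0,k)}{\lambda},\qquad \kappa_1(\tau,k)=\int_\tau^\infty\kappa(\tau',k)\,\dd\tau' .
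\]
Then $\MM=m(0,D)+\NN\partial_t$, where $\NN$ has symbol $n$ and is given by
\begin{equation}\label{DefN}
 \NN f(t)=(1+\alpha)f(t)-\int_0^\infty\kappa_1(\tau,D)f(t-\tau)\,\dd\tau .
\end{equation}

\begin{lemma}\label{LemSymbol}
\begin{enumerate}
\item[(i)] On $\HH\times\R$, the function $m$ is continuous and homogeneous of degree $1$. Moreover $\Re m\geq\alpha\Re\lambda$ and $|m|\geq C^{-1}(|\lambda|+|k|)$.
\item[(ii)] The function $n$ is bounded, and continuous away from the origin, with $n(0,k)=\alpha-\ii\gamma v\operatorname{sign}k$.
\item[(iii)] For $\tau>0$,
\begin{gather}
 \|\kappa(\tau,D)f\|\le C\tau^{-q}\|f\|_{H^1},\label{K1}\\
 \|\kappa(\tau,D)f\|+\|\kappa_1(\tau,D)f'\|\le C\tau^{-q}\|f'\|_{L^1\cap L^2}.\label{K2}
\end{gather}
In \eqref{K2}, $\kappa(\tau,D)f$ stands for the multiplier $\kappa/(\ii k)$ applied to $f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each root in \eqref{Symbol} has its argument in $[-\pi/4,\pi/4]$, whence $\Re m\geq\alpha\Re\lambda$. If $m=0$, then $s$ is imaginary. The imaginary part of $\sqrt{s^2+\gamma^2k^2}$ is then zero or has the sign of $\Im s$. As $\alpha>0$, this forces $s=0$, and then $k=\lambda=0$. Homogeneity now gives (i).

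The function $n$ is homogeneous of degree $0$, and $m$ is analytic near $(0,\pm1)$. This gives (ii).

The function $J_1(r)/r$ is bounded and equals $r^{-3/2}(a_+\ee^{\ii r}+a_-\ee^{-\ii r})+O(r^{-5/2})$ at infinity. Since $|v|<1$, the product with $\ee^{\pm\ii vr}$ still oscillates, and an integration by parts yields
\[
 |\kappa(\tau,k)|+|k|\,|\kappa_1(\tau,k)|\le Ck^2(1+|k|\tau)^{-3/2}\le C|k|^{2-q}\tau^{-q}.
\]
This implies \eqref{K1}. It also implies \eqref{K2}, because $|k|^{1-q}$ is square integrable near $0$ and bounded at infinity.
\end{proof}

By (i), $m(\lambda,D):H^1\to L^2$ depends continuously on $\lambda\in\HH$ in operator norm, and holomorphically on $\lambda$ in the interior of $\HH$. Moreover
\begin{equation}\label{Fredholm}
 m(\lambda,D)+V:H^1\to L^2\quad\text{is Fredholm of index }0\text{ for all }\lambda\in\HH .
\end{equation}
Indeed, let $V^+=\max(V,\delta)$ with $0<\delta<\min(F''(\etal),F''(\etar))$. The operator $m(\lambda,D)+V^+$ and its adjoint have domain $H^1$ and real part at least $\delta$, so they are invertible. The difference $V-V^+$ has compact support, so it is compact from $H^1$ to $L^2$.

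We set $L=m(0,D)+V=\dx-c\partial_x+V$. Differentiating \eqref{W} gives $L\eta'=0$, and then $\eta'\in H^2$ by ellipticity.

\section{Absence of unstable modes}\label{SecModes}

The proof of Proposition \ref{PropModes} rests on the following lemma about a half-line.

\begin{lemma}\label{LemDisk}
Let $c>0$, $b>2c$, $\lambda\in\HH\setminus\{0\}$ and
\[
 \mm(K)=\sqrt{\ii K}\sqrt{2\lambda-\ii K}-\ii cK+b\lambda .
\]
Let $\psi\not\equiv0$ be a bounded $C^2$ solution on $[0,\infty)$ to
\begin{equation}\label{ODE}
 (\mm+1)(\psi-\psi'')=2\psi+2\ii c\psi' .
\end{equation}
Then $\Re\big(\lambda\,\psi(0)\,\overline{\psi'(0)}\big)<0$.
\end{lemma}

We shall use a classical fact \cite[Ch.~7]{Olver}. Suppose that $1/(\mm+1)$ extends from large positive $K$ to a function that is holomorphic at infinity and vanishes there. Then \eqref{ODE} has two solutions such that, for some $\mu_\pm\in\C$,
\begin{equation}\label{Asympt}
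 \psi_\pm(K)=\ee^{\pm K}K^{\mu_\pm}\big(1+O(1/K)\big)\qquad\text{as }K\to\infty,\ |\arg K|\le\pi/4 .
\end{equation}
We first derive the proposition, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{PropModes}]
Let $\lambda\in\HH\setminus\{0\}$ and let $\phi\in H^1$ solve \eqref{Mode}.

\emph{The case $c=0$.} Since $L\eta'=0$, we have, for smooth and compactly supported $f$,
\[
 \langle L(\eta'f),\eta'f\rangle=\frac1{2\pi}\iint\eta'(x)\eta'(y)\frac{|f(x)-f(y)|^2}{(x-y)^2}\,\dd x\,\dd y .
\]
By density, $L\geq0$. Here $n=\alpha+\lambda/(\sqrt{\lambda^2+k^2}+|k|)$. The argument of the denominator lies between $0$ and $\arg\lambda$, so $\Re n\geq\alpha$. Therefore
\[
 0=\Re\big(\lambda^{-1}\langle L\phi,\phi\rangle+\langle n(\lambda,D)\phi,\phi\rangle\big)\geq\alpha\|\phi\|^2 .
\]

\emph{The case \eqref{Frenkel} with $c\ne0$.} By the symmetry $x\mapsto-x$, we may assume $c>0$. We rescale $x$ and $\lambda$ by replacing $x\cos\theta$ with $x$ and $\lambda/\cos\theta$ with $\lambda$. As $m$ is homogeneous, \eqref{Mode} keeps its form, with
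\[
 V(x)=1-\frac{2+2cx}{1+x^2}.
\]
Assume that $\phi\neq0$, and let $\psi\in H^2(\R)$ be the Fourier transform of $\phi/(1+x^2)$. Then $\hat\phi=\psi-\psi''$, and $\psi$ is a bounded solution to \eqref{ODE} on $\R$, with $m(\lambda,k)$ in place of $\mm$.

We move this solution to the horizontal line through the branch point $k_+=\ii\gamma(1+v)\lambda$. In the strip $0\le\Im k\le\Im k_+$, both radicands in \eqref{Symbol} have nonnegative real part, and so has $\alpha\lambda-\ii ck$. Hence $\Re m\geq0$ there, and $1/(m+1)$ is continuous in the closed strip and holomorphic inside. So $\psi$ extends to the closed strip. By \eqref{Asympt} and its analogue at $-\infty$, it remains bounded.

Set $k=k_++K$ with $K\in\R$. From $c=\alpha\gamma v$ we get $\alpha+c\gamma(1+v)=\gamma b$, where
\[
 b=\alpha\gamma+c=\sqrt{\alpha^2+c^2}+c>2c .
\]
After renaming $\gamma\lambda$ as $\lambda$, the symbol \eqref{Symbol} is exactly $\mm(K)$. We thus have a bounded solution $\psi\not\equiv0$ to \eqref{ODE} on the whole real $K$-axis.

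Lemma \ref{LemDisk} gives $\Re(\lambda\psi(0)\overline{\psi'(0)})<0$. On the other hand, $K\mapsto\overline{\psi(-K)}$ solves \eqref{ODE} with $\bar\lambda$ in place of $\lambda$. Applied to this function, the lemma gives $\Re(\lambda\psi(0)\overline{\psi'(0)})>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemDisk}]
We set $z=1+\ii c$, $\theta=\arg z\in(0,\pi/2)$ and $\omega=\arg\lambda\in[-\pi/2,\pi/2]$. We work in the closed convex sector
\[
 \Sigma=\{K:\ 0\le\arg K\le\beta\},\qquad \beta=\frac\pi2+\theta+\min(\omega,0)\in[\theta,\pi).
\]

\paragraph{Step 1: the disk}
For $K\in\Sigma\setminus\{0\}$, the argument of $\ii\lambda/K$ lies in $[-\theta,\pi]$. We can therefore define $h=(1+2\ii\lambda/K)^{1/2}$ with $\arg h\in[-\theta/2,\pi/2]$. This function is continuous, and holomorphic in the interior of $\Sigma$. It vanishes only at $K=-2\ii\lambda$, a point that belongs to $\Sigma$ only if it is real and positive.

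For $K>0$ we have $\sqrt{\ii K}\sqrt{2\lambda-\ii K}=Kh$. Since $K(h-1)=2\ii\lambda/(1+h)$, the function $\mm$ extends to $\Sigma$ as
\begin{equation}\label{Split}
 \mm=\bar zK+\lambda Z_+,\qquad Z_+(K)=b+\frac{2\ii}{1+h},
\end{equation}
with $Z_+(0)=b$. We also set $Z_-(K)=-\bar z(1+K)/\lambda$, so that
\begin{equation}\label{Gap}
 \lambda(Z_+-Z_-)=\mm+\bar z .
\end{equation}

The map $h\mapsto b+2\ii/(1+h)$ sends the half-plane $\{\Im(zh)\geq0\}\cup\{\infty\}$ onto the closed disk
\[
 \Delta=\big\{Z:\ |Z-b-z/c|\le|z|/c\big\}.
\]
Hence $Z_+\in\Delta$, and $Z_+$ is interior to $\Delta$ unless $K\in\{0,-2\ii\lambda\}$. Moreover,
\begin{equation}\label{Wedge}
 \min_\Delta\Re(zZ)=b-2c>0,\qquad \min_\Delta\Re Z=b-\frac{c}{1+|z|}>0 .
\end{equation}
So $\Delta$ lies in the open wedge $\{-\pi/2<\arg Z<\pi/2-\theta\}$. As $\Re h\geq0$, we have $\Im Z_+\geq0$, whence
\begin{equation}\label{ArgZ}
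 0\le\arg Z_+<\pi/2-\theta .
\end{equation}
Next, $\arg(1+K)\in[0,\beta]$, so that
\[
 \arg Z_-=\pi-\theta-\omega+\arg(1+K)\in[\pi/2-\theta,\,3\pi/2].
\]
Therefore $Z_-\notin\Delta$ for all $K\in\Sigma$. In particular $Z_+\ne Z_-$, and $\mm+\bar z$ does not vanish in $\Sigma$.

\paragraph{Step 2: the path}
Fix $K_0\in(0,2|\lambda|)$, and let $K(s)$ solve
\begin{equation}\label{Path}
 \dot K=\frac{\mm+1}{\mm+\bar z}=1+\frac{\ii c}{\mm+\bar z},\qquad K(0)=K_0 .
\end{equation}
We claim that $\mm+1$ does not vanish in $\Sigma$, and that $K(s)$ stays in the interior of $\Sigma$ for $s>0$.

Assume first that $\omega\le0$. By \eqref{ArgZ}, both terms of $\mm$ in \eqref{Split} belong to the convex cone $\{-\pi/2\le\arg\le\pi/2+\omega\}$, hence so does $\mm$. In particular $\Re\mm\geq0$, so $\mm+1\neq0$ and $\Im\dot K>0$. We have $\arg\dot K=\arg(\mm+1)-\arg(\mm+1-\ii c)$.
If $\Im\mm\le0$, this angle is at most $\arctan c=\theta\le\beta$, by subadditivity of $\arctan$.
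If $\Im\mm>0$, then $\arg(\mm+1)\le\pi/2+\omega$ and $\arg(\mm+1-\ii c)\geq-\theta$, so the angle is again at most $\beta$.
Thus $0<\arg\dot K\le\beta$, and the claim follows.

Assume now that $\omega>0$, so that $\Sigma=\{\Im K\geq0,\ \Re(\bar zK)\geq0\}$. By \eqref{ArgZ}, $\mu:=\mm/\bar z=K+\lambda Z_+/\bar z$ has positive imaginary part. So $\mm+1=\bar z(\mu+1/\bar z)\neq0$, and
\[
 \Re(\bar z\dot K)=1+c\,\Im\frac{\mu}{\mu+1}>0 .
\]
The path therefore never reaches the upper edge of $\Sigma$. On the positive real axis we have $\Re\mm\geq0$, whence $\Im\dot K>0$. The path therefore leaves the lower edge at once and never returns to it. The claim is proved.

The vector field in \eqref{Path} is bounded on $\Sigma$, so the path exists for all $s\geq0$. Let $P$ be a primitive of $(\mm+\bar z)/(\mm+1)$ in $\Sigma$. It is bounded on bounded sets and satisfies $P(K(s))=P(K_0)+s$. Hence $|K(s)|\to\infty$. Since $\mm=\bar zK+O(1)$, we deduce that $\dot K\to1$ and $K(s)\sim s$.

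\paragraph{Step 3: the Riccati equation}
As $\mm+1\neq0$, the solutions to \eqref{ODE} extend to $\Sigma$. For such a solution, set $Y=-\psi'/(\psi+\psi')$. A direct computation gives
\[
 Y'=1+\frac{2(1+Y)(\bar zY-\mm)}{\mm+1}.
\]
In terms of $Z=\bar z(Y-K)/\lambda$, this reads $Z'=2\lambda(Z-Z_+)(Z-Z_-)/(\mm+1)$. By \eqref{Gap} and \eqref{Path}, along the path we obtain
\begin{equation}\label{Riccati}
 \dot Z=2\left(\frac1{Z-Z_+}-\frac1{Z-Z_-}\right)^{-1}.
\end{equation}
Let $Z_c$ be the center of $\Delta$ and let $Z\in\partial\Delta$. The real part of $(Z-Z_c)/(Z-p)$ is larger than $1/2$ if $p$ is interior to $\Delta$, and smaller than $1/2$ if $p\notin\Delta$. By Step 1, it follows that $\Re\big((Z-Z_c)/\dot Z\big)>0$. So the vector field \eqref{Riccati} points strictly outwards on $\partial\Delta$, and $\Delta$ is invariant for decreasing $s$.

Consider the solutions to \eqref{Riccati} that equal $Z_c$ at $s=1,2,\dots$ By compactness, a subsequence converges to a solution $Z(s)$ that remains in $\Delta$ for all $s\geq0$. Let $\psi_*\not\equiv0$ be a corresponding solution to \eqref{ODE}. Along the path, $Y=K+O(1)$, so that $\psi_*'/\psi_*=-Y/(1+Y)\to-1$. Thus $\psi_*(K(s))\to0$. By \eqref{Asympt}, both $\psi_*$ and the given bounded solution $\psi$ are multiples of $\psi_-$. Consequently,
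\[
 -\psi'(K_0)=\big(K_0+\lambda Z(0)/\bar z\big)\,(\psi+\psi')(K_0),\qquad Z(0)\in\Delta .
\]

\paragraph{Step 4: conclusion}
We let $K_0\to0$ along a subsequence and set $p=\psi(0)+\psi'(0)$. We get
\[
 \psi'(0)=-Yp,\qquad\psi(0)=(1+Y)p,\qquad Y=\lambda Z/\bar z,
\]
for some $Z\in\Delta$. Here $p\neq0$ since $\psi\not\equiv0$, and $\Re(Y/\lambda)>0$ by \eqref{Wedge}. Therefore
\[
 \Re\big(\lambda\psi(0)\overline{\psi'(0)}\big)=-|p|^2\big(|\lambda|^2\Re(Y/\lambda)+|Y|^2\Re\lambda\big)<0 .\qedhere
\]
\end{proof}

\section{Existence, uniqueness and linear estimates for the evolution equation \eqref{DPE}}\label{SecLin}

Let $\YY_T$ be the space of functions in $L^2((-\infty,T)\times\R)$ that vanish for $t<0$, and let $\XX_T=\YY_T\cap H^1((-\infty,T)\times\R)$. By the Paley--Wiener theorem, a bounded holomorphic family of operators on $\{\Re\lambda>0\}$ is the symbol of a causal operator. The latter acts on $\YY_T$ with a norm bounded independently of $T$. In particular, $\NN:\YY_T\to\YY_T$ and $\MM:\XX_T\to\YY_T$ are bounded uniformly in $T$.

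We say that $u=\eta+\varphi$ is a solution to \eqref{DPE} if $\varphi\in\XX_T$ for all $T$ and
\begin{equation}\label{Pert}
 \MM\varphi+F'(\eta+\varphi)-F'(\eta)=g .
\end{equation}
By Lemma \ref{LemSymbol}(i), $\MM^{-1}$ maps $\YY_T$ into $\XX_T$. Its norm on $\YY_T$, endowed with the norm $\|\ee^{-\nu t}\cdot\|_{L^2}$, is at most $1/(\alpha\nu)$. For $\alpha\nu>\|F''\|_{L^\infty}$, the contraction principle gives a unique solution to \eqref{Pert} for every $g\in\YY_T$ and every $T$. This proves (i) of Theorem \ref{ThCv}.

We next show that the translation mode is simple.

\begin{lemma}\label{LemKernel}
Assume \eqref{H}. If $\phi\in H^1$ and $L\phi=p\eta'$ with $p\in\C$, then $p=0$ and $\phi\in\C\eta'$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is real and $p\geq0$. By ellipticity, $\phi\in H^2\subset C^{1,1/2}$, so that
\[
 \dx\phi(x)=\frac1\pi\,{\rm p.v.}\!\int\frac{\phi(x)-\phi(y)}{(x-y)^2}\,\dd y .
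\]
Choose $R$ such that $V>0$ outside $[-R,R]$. Let $r$ be the least real number for which $f=\phi+r\eta'$ is nonnegative on $[-R,R]$. The function $f$ tends to $0$ at infinity and $Lf=p\eta'\geq0$. A negative minimum of $f$ would lie outside $[-R,R]$, and $Lf$ would be negative there. Hence $f\geq0$. At a zero $x_0$ of $f$, we have $Lf(x_0)=\dx f(x_0)$, which is negative unless $f\equiv0$. So $f\equiv0$ and $p=0$.
\end{proof}

For a function $X(t)$, we write $\eta_X=\eta(\cdot-X)$, $V_X=F''(\eta_X)$ and $\Pi_Xw=\langle w,\eta_X'\rangle\eta_X'$. We define
\[
 \LL_Xw=\MM w+V_Xw+\NN(\Pi_Xw).
\]
The last term will come from the modulation of the position. It removes the translation mode.

\begin{lemma}\label{LemLin}
Assume \eqref{H} and \eqref{S}. There exists $C$ such that, for every constant $X$, every $T$ and every $w\in\XX_T$,
\begin{equation}\label{EstLin}
 \|w\|_{\XX_T}\le C\|\LL_Xw\|_{\YY_T}.
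\end{equation}
\end{lemma}

\begin{proof}
We may take $X=0$. The symbol of $\LL_0$ is
\[
 A(\lambda)=m(\lambda,D)+V+n(\lambda,D)\Pi_0:\ H^1\to L^2 .
\]
It is holomorphic in the interior of $\HH$. It is norm-continuous on $\HH$, because $n(\lambda,D)\eta'$ is continuous in $L^2$ by dominated convergence. By \eqref{Fredholm}, it has index $0$. Let us show that it is injective.

For $\lambda\neq0$, we have $(m(\lambda,D)+V)\eta'=\lambda\,n(\lambda,D)\eta'$, whence
\[
 A(\lambda)=\big(m(\lambda,D)+V\big)(1+\Pi_0/\lambda).
\]
The first factor is injective by \eqref{S}. The second one is injective because $\lambda\neq-\|\eta'\|^2$.

For $\lambda=0$, we use the scaling identity
\[
 L(x\eta')=\dx\eta-c\eta' .
\]
It follows from $L\eta'=0$ and $k\,\partial_km(0,k)=m(0,k)$. Since $x\eta'\in L^2$, it also shows that $x\eta'\in H^1$. By Lemma \ref{LemSymbol}(ii) and $c=\alpha\gamma v$,
\[
 n(0,D)\eta'=\alpha\eta'+\gamma v\dx\eta=\alpha\gamma^2\eta'+\gamma v\,L(x\eta').
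\]
If $A(0)\phi=0$ and $p=\langle\phi,\eta'\rangle$, then $L(\phi+\gamma vp\,x\eta')=-\alpha\gamma^2p\,\eta'$. Lemma \ref{LemKernel} gives $p=0$ and $\phi\in\C\eta'$. Hence $\phi=0$.

So $A(\lambda)$ is invertible on $\HH$, and
\begin{equation}\label{Resolvent}
 \|\phi\|_{H^1}+|\lambda|\,\|\phi\|\le C\|A(\lambda)\phi\|\qquad\text{for all }\lambda\in\HH,\ \phi\in H^1 .
\end{equation}
Indeed, this follows from Lemma \ref{LemSymbol}(i) and (ii) for large $|\lambda|$, and from continuity for bounded $|\lambda|$. By the Paley--Wiener theorem, $\LL_0$ has a causal inverse that is bounded from $\YY_T$ to $\XX_T$, uniformly in $T$.
\end{proof}

\begin{remark}\label{RqUnif}
The symbols $m$ and $n$ are homogeneous and depend continuously on $v$. Hence \eqref{Resolvent} persists under small changes of $v$, of $V$ in $L^\infty$ and of $\eta'$ in $L^2$. For the family \eqref{Frenkel}, the constants in Lemmas \ref{LemSymbol} and \ref{LemLin} are therefore uniform for $|\sigma|\le\sigma_*<1$. So are the constants in Theorem \ref{ThCv}, as its proof shows.
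\end{remark}

\section{Convergence of the evolution equation \eqref{DPE} to the Weertman equation \eqref{W}}\label{SecCv}

The shift $X(t)$ need not remain bounded, and a time-dependent translation does not commute with the memory operator. We therefore freeze $X$ on long time intervals and apply Lemma \ref{LemLin} on each of them. The errors are summable because the kernels decay like $\tau^{-q}$ with $q>1$.

\begin{proof}[Proof of (ii) and (iii) of Theorem \ref{ThCv}]
By Proposition \ref{PropModes}, we may assume \eqref{H} and \eqref{S}. Let $\varphi$ be the solution to \eqref{Pert}.

\paragraph{Step 1: modulation}
We define $X$ and $w$ by
\[
 w=\eta+\varphi-\eta_X,\qquad \dot X=-\langle w,\eta_X'\rangle,\qquad X(t)=0\ \text{ for }t\le0 .
\]
This is a differential equation for $X$. Its right-hand side is continuous in $t$, locally Lipschitz in $X$, and grows at most linearly in $X$. So $X$ is global and $C^1$, and $w\in\XX_T$ for all $T$. Moreover,
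\begin{equation}\label{Xdot}
 |\dot X(t)|\le\|\eta'\|\,\|w(t)\| .
\end{equation}
We have $\partial_t(\eta_X-\eta)=\Pi_Xw$. By \eqref{W} and $\MM=m(0,D)+\NN\partial_t$,
\[
 \MM(\eta_X-\eta)=F'(\eta)-F'(\eta_X)+\NN(\Pi_Xw).
\]
Thus \eqref{Pert} becomes
\begin{equation}\label{Mod}
 \LL_Xw=g-Q,\qquad Q=F'(\eta_X+w)-F'(\eta_X)-V_Xw,\qquad|Q|\le Cw^2 .
\end{equation}

\paragraph{Step 2: localization in time}
Fix $T>0$. All norms below are restricted to $t<T$. Let $R\geq1$ be an integer and let $\delta\in(0,1)$. In this step, $C$ does not depend on $R$, $\delta$ or $T$. We set
\[
 a_j=\|w\|_{H^1(RI_j\times\R)},\qquad f_j=\|g\|_{L^2(RI_j\times\R)},\qquad \rho_j=(1+|j|)^{-q}\qquad(j\in\mathbb Z).
\]
Only finitely many $a_j$ are nonzero. We assume that
\begin{equation}\label{Boot}
 \sup_ja_j\le\delta .
\end{equation}

Take $\chi\in C_c^\infty((-1,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$, and set $\chi_j(t)=\chi(t/R-j)$. For $jR<T$, let $X_j=X(jR)$. By Lemma \ref{LemLin},
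\[
 a_j\le\|\chi_jw\|_{\XX_T}\le C\|\LL_{X_j}(\chi_jw)\|_{\YY_T},
\]
and by \eqref{Mod},
\begin{equation}\label{Four}
 \LL_{X_j}(\chi_jw)=\chi_jg-\chi_jQ+(\LL_{X_j}-\LL_X)(\chi_jw)+[\LL_X,\chi_j]w .
\end{equation}
We bound the last three terms in $\YY_T$.

The embedding $H^1\subset L^4$ holds with a uniform constant on strips of width at least $1$. We apply it on $\big((j-2)R,\min(T,(j+2)R)\big)\times\R$ and use \eqref{Boot}. This gives
\[
 \|\chi_jQ\|_{\YY_T}\le C\delta\sum_{|i-j|\le2}a_i .
\]

By \eqref{Xdot} and \eqref{Boot}, $|X-X_j|\le C\delta\sqrt R$ on the support of $\chi_j$. The operators $V_X$ and $\Pi_X$ on $L^2(\R)$ are Lipschitz functions of $X$, and $\NN$ is bounded on $\YY_T$. Hence
\[
 \|(\LL_{X_j}-\LL_X)(\chi_jw)\|_{\YY_T}\le C\delta\sqrt R\sum_{|i-j|\le1}a_i .
\]

Let $W(t)=\|w(t)\|_{H^1}$. From \eqref{DefM}, \eqref{DefN}, \eqref{K1} and \eqref{K2}, we obtain
\[
 \big\|[\LL_X,\chi_j]w(t)\big\|\le C|\dot\chi_j(t)|W(t)+C\int_{-\infty}^t\frac{|\chi_j(t)-\chi_j(s)|}{(t-s)^q}\,W(s)\,\dd s .
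\]
The first term contributes at most $CR^{-1}\sum_{|i-j|\le1}a_i$. In the integral, we split $W$ according to the intervals $RI_i$.
For $|i-j|\le2$, we use Young's inequality with the kernel $\min(1,\tau/R)\,\tau^{-q}$, whose integral is $CR^{1-q}$.
For $|i-j|\geq3$, we have $\chi_j(s)=0$, so only the times $t$ in the support of $\chi_j$ matter, and $t-s\geq R(|i-j|-2)$. The Cauchy--Schwarz inequality then bounds the contribution by $CR^{1-q}\rho_{j-i}a_i$. Altogether,
\[
 \big\|[\LL_X,\chi_j]w\big\|_{\YY_T}\le CR^{1-q}(\rho*a)_j .
\]
Inserting these three bounds into \eqref{Four} yields, for all $j$,
\begin{equation}\label{Discrete}
 a_j\le C(\rho*f)_j+C\big(R^{1-q}+\delta\sqrt R\big)(\rho*a)_j .
\end{equation}

\paragraph{Step 3: conclusion}
Since $q>1$, we have $\rho*\rho\le C\rho$. We convolve \eqref{Discrete} with $\rho$, and choose first $R$ large and then $\delta$ small, so as to absorb the last term. We get
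\begin{equation}\label{Final}
 a_j\le(\rho*a)_j\le C(\rho*f)_j .
\end{equation}
In particular $\sup_ja_j\le C\sqrt R\,\varepsilon$, which is at most $\delta/2$ if $\varepsilon$ is small enough. Now $\sup_ja_j$ is a continuous function of $T$ that vanishes at $T=0$. Hence \eqref{Boot} and \eqref{Final} hold for all $T$.

As $R$ is now fixed, \eqref{Final} with $T=j+1$ bounds $\|w\|_{H^1(I_j\times\R)}$ by the right-hand side of \eqref{Main}. The trace theorem and \eqref{Xdot} bound the two other terms. This proves (ii). Statement (iii) follows from \eqref{Main}, because $\rho$ is summable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorStep}]
Let $u^-=u_0+\theta_0-\theta_1$. For $t>0$, the function $\varphi=u-u^-$ must solve
\[
 \MM\varphi+\sin(u^-+\varphi)-\sin u^-=(\sin u_0+\sigma_0)-(\sin u^-+\sigma_1).
\]
The right-hand side is bounded in $L^2(\R)$, so the contraction argument of Section \ref{SecLin} gives a unique global solution $u$.

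We work in the frame of $u_1$ and cut off the remote past. Let $R\geq1$, and let $\chi(t)\in[0,1]$ be smooth, equal to $0$ for $t\le-R-1$ and to $1$ for $t\geq-R$. The function $u^\flat=u_1+\chi(u-u_1)$ equals $u_1$ for $t\le-R-1$. It solves \eqref{DPE} with stress $\sigma_1$ and a forcing $g$ that we now estimate.

On $(-R-1,0)$, we have
\[
 \|g\|_{L^2((-R-1,0)\times\R)}\le C_R\|u^--u_1\|_{H^1((-R-1,0)\times\R)} .
\]
By \eqref{Frenkel}, this tends to $0$ with $\delta$ when $R$ is fixed. For $t>0$, we have $u^\flat=u$, and only the memory terms differ:
\[
 g(t)=\int_{t+R}^\infty\kappa(\tau,D)\big[(1-\chi)(u_1-u^-)\big](t-\tau)\,\dd\tau .
\]
The derivatives $\partial_xu_1$ and $\partial_xu^-$ are bounded in $L^1\cap L^2$, uniformly in time. So \eqref{K2} gives $\|g(t)\|\le C(R+t)^{1-q}$.

We choose first $R$ large and then $\delta$ small. By Remark \ref{RqUnif}, Theorem \ref{ThCv} applies to $u^\flat$, with initial time $-R-1$. Since $\sum_{i=0}^j(1+j-i)^{-q}(1+i)^{1-q}\le C(1+j)^{1-q}$, the result follows from \eqref{Main} with $\zeta(t)=v_1t+X(t)/\gamma_1$.
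\end{proof}

\section{An unstable dislocation}\label{SecInst}

The mechanism is a delayed feedback. We design a fast front which amplifies a disturbance as the latter is carried from the leading edge to the core. The core then acts on the leading edge through elastic waves. At high frequency, this action is stronger than the static one. We first choose $V$, and recover $F$ at the end.

\begin{proof}[Proof of Proposition \ref{PropInstable}]
Let $\varrho\in C^\infty(\R)$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\varrho'$ strictly increasing on $(0,1/2)$ and strictly decreasing on $(1/2,1)$. For positive parameters $\mu$, $N$ and $c$, we take
\[
 V=c\,(\mu-N\varrho').
\]
Let $v$ be given by \eqref{Vitesse}. We set $\zeta=\gamma\lambda$ and
\[
 \Lambda_v(\zeta,k)=\sqrt{(1+v)\zeta+\ii k}\,\sqrt{(1-v)\zeta-\ii k}.
\]
Then $m=\Lambda_v+c\zeta(1-v^2)/v-\ii ck$. Writing $\phi=\ee^{-N\varrho}f$, we see that \eqref{Mode} is equivalent to
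\begin{equation}\label{EigB}
 \BB_{N,v}(\zeta)f=c\,\ee^{-N}f,
\end{equation}
where $\BB_{N,v}(\zeta)$ is the bounded operator on $H^1$ defined by
\[
 \BB_{N,v}(\zeta)=-\Big(\mu+\frac{1-v^2}{v}\zeta-\partial_x\Big)^{-1}E,\qquad E=\ee^{-N(1-\varrho)}\Lambda_v(\zeta,D)\,\ee^{-N\varrho}.
\]
Note that $\BB_{N,v}(0)$ is real and does not depend on $v$.

\paragraph{Step 1: the limit $N\to\infty$, $v\to1$}
Let $\zeta$ be either $0$ or in a compact subset of $\{\Re\zeta>0\}$. The operators $\Lambda_v(\zeta,D):H^1\to L^2$ are uniformly bounded. For $x>y$, their kernel is $-H_v(x-y)$, where
\[
 H_v(s)=\frac{\zeta}{\pi s}K_1(\zeta s)\,\ee^{-v\zeta s}
\]
and $K_1$ is the modified Bessel function; for $\zeta=0$, $H_v(s)=1/(\pi s^2)$. For $\zeta>0$, this follows by wrapping the Fourier integral around the cut $\ii[(1+v)\zeta,\infty)$, which gives $H_v(s)=\pi^{-1}\ee^{-v\zeta s}\int_\zeta^\infty\sqrt{r^2-\zeta^2}\,\ee^{-rs}\,\dd r$. The general case follows by analytic continuation.

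Let $\chi_1=1_{x>3/5}$, and let $\chi_0$ be smooth, equal to $1$ for $x\le1/5$ and to $0$ for $x\geq2/5$. As operators from $H^1$ to $L^2$,
\[
 \|(1-\chi_1)E\|\le CN\ee^{-N(1-\varrho(3/5))},\qquad\|E(1-\chi_0)\|\le CN\ee^{-N\varrho(1/5)} .
\]
The kernel of $\chi_1E\chi_0$ is supported in $\{x-y\geq1/5\}$. By dominated convergence, it tends in $L^2(\R^2)$ to $-1_{x>1}H_1(x-y)1_{y<0}$. Hence $\BB_{N,v}(\zeta)$ converges in operator norm, uniformly in $\zeta$, to
\[
 \BB(\zeta)f=(\mu-\partial_x)^{-1}\Big[1_{x>1}\int_{-\infty}^0H_1(x-y)f(y)\,\dd y\Big].
\]
The function $\BB(\zeta)f$ depends only on the restriction of $f$ to $(-\infty,0)$, and it is a multiple of $\ee^{\mu x}$ on $(-\infty,1]$. So the only possible nonzero point of the spectrum of $\BB(\zeta)$ is the algebraically simple eigenvalue
\[
 \Gamma(\zeta)=\frac1\pi\int_1^\infty\frac{s-1}{s^2}\,\ee^{-\mu s}\,\Theta(\zeta s)\,\dd s,\qquad\Theta(z)=z\ee^{-z}K_1(z),\quad\Theta(0)=1 .
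\]
The corresponding eigenfunction equals $\ee^{\mu x}$ on $(-\infty,1]$.

\paragraph{Step 2: a root of the limit problem}
For large $z$ with $\Re z>0$, we have $\Theta(z)=\sqrt{\pi z/2}\,\ee^{-2z}(1+O(1/z))$. Let
\[
 z_l=\ii\pi l+\tfrac14\log(\ii\pi^2l/2),\qquad l\in\mathbb N .
\]
Then $\Re z_l\to+\infty$ and $\Theta(z_l+z)\to\ee^{-2z}$ locally uniformly as $l\to\infty$. By Hurwitz's theorem, $\Theta-1$ has a nonreal zero with positive real part.

As $\mu\to\infty$, the normalized weight in $\Gamma$ concentrates at $s=1$. So $\Gamma(\zeta)/\Gamma(0)\to\Theta(\zeta)$ locally uniformly in $\{\Re\zeta>0\}$. By Hurwitz's theorem again, we can fix $\mu$ such that $\Gamma-\Gamma(0)$ has an isolated zero $\zeta_*\notin\R$ with $\Re\zeta_*>0$.

\paragraph{Step 3: choice of $c$}
We use the perturbation theory of simple isolated eigenvalues \cite{Kato}. For large $N$, $\BB_{N,v}(0)$ has a real eigenvalue $\Gamma_N^0\to\Gamma(0)>0$. Its real eigenfunction $f_N$ converges in $H^1$ to that of $\BB(0)$, and is therefore positive on $[0,1]$. We set $c=\ee^N\Gamma_N^0$. Then $c\to\infty$, so $v\to1$ by \eqref{Vitesse}.

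Near $\zeta_*$, the operator $\BB_{N,v}(\zeta)$ has an eigenvalue $\Gamma_N(\zeta)$ that is holomorphic and converges uniformly to $\Gamma(\zeta)$. For large $N$, the function $\Gamma_N-\Gamma_N^0$ thus has a zero near $\zeta_*$. We fix such an $N$. By \eqref{EigB}, Equation \eqref{Mode} has a nonzero solution for some $\lambda\notin\R$ with $\Re\lambda>0$. It also has the solution $\Phi=\ee^{-N\varrho}f_N$ for $\lambda=0$.

\paragraph{Step 4: construction of $F$}
The function $\Phi$ is smooth and satisfies
\[
 (\dx-c\partial_x+c\mu)\Phi=cN\varrho'\Phi .
\]
The right-hand side is nonnegative, nonzero and compactly supported. The operator on the left has the fundamental solution
\[
 \int_0^\infty\frac{t\,\ee^{-c\mu t}}{\pi\,(t^2+(x+ct)^2)}\,\dd t,
\]
which is positive, integrable and $O(x^{-2})$ at infinity. Hence $0<\Phi\le B(1+x^2)^{-1}$.

Let $\eta(x)=\int_{-\infty}^x\Phi$. We define $F'$ on $(\etal,\etar)$ by $F'(\eta)=-\dx\eta+c\eta'$. The right-hand side belongs to $H^1(\R)$, so $F'$ tends to $0$ at $\etal$ and $\etar$. Differentiating gives $F''(\eta)=V$. Thus $F''=c\mu>0$ near both endpoints, and $F'$ extends to a smooth periodic function. By the choice of $\varrho$, $V$ is successively positive, negative and positive, so $F'$ has exactly one zero in $(\etal,\etar)$. This proves \eqref{H}, (i) and (ii).

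\paragraph{Step 5: failure of the nonlinear estimate}
Suppose that \eqref{Main} holds for this wave. Let $\lambda$ be the unstable eigenvalue. Take $g=\epsilon\,e(t)f(x)$, where $f\in L^2$ is real, and $e$ is real, bounded and supported in $[0,1]$ with $\tilde e:=\int\ee^{-\lambda t}e(t)\,\dd t\neq0$. As $\epsilon\to0$, \eqref{Main} gives $\sup|X|=O(\epsilon)$, and then $\sup_j\|\varphi\|_{H^1(I_j\times\R)}=O(\epsilon)$. Taking the Laplace transform of \eqref{Pert} at $\lambda$, we find
\[
 \big(m(\lambda,D)+V\big)\tilde\varphi(\lambda)=\epsilon\,\tilde e\,f+O(\epsilon^2)\quad\text{in }L^2 .
\]
By \eqref{Fredholm}, the range of $m(\lambda,D)+V$ is closed. It therefore contains every $f$. The index being $0$, the operator is injective, which contradicts (ii). This proves (iii).
\end{proof}

\end{document}
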